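\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}

\title{Multiplicity and Width of Mini Black Hole Air Showers:\\ Scaling Laws and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations have indicated that air showers started by a mini black hole differ in multiplicity from ordinary ones and are wider. The extra width has been ascribed to the spherical decay of the hole. We treat both observables analytically, for any number of extra dimensions. For a non-rotating hole of large entropy $S$ we solve the evaporation with recoil, rising temperature, greybody factors and bulk losses included, and obtain the mean shower as $S$ times a function of the boosted temperature. At finite $S$ we derive sharp bounds relative to a neutrino benchmark. We then prove, in small-angle cascade theory with yields that grow with energy, that the emission angles of an isotropic decay of rapidity $\eta$ change the mean radius at distance $d$ by at most $\pi d\,e^{-\eta}$. The constant is optimal. At $10^{19}$ eV and $d=10$ km the bound is 22 cm, so a larger widening cannot come from the shape of the fireball. Related bounds hold for an arbitrary first interaction and for every statistical test on the ground pattern.
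\end{abstract}

\section{INTRODUCTION}

The cosmic ray spectrum extends to about $10^{20}$ eV, where a collision with a nucleon of the air has a center of mass energy of several hundred TeV. Such a collision is seen only through its air shower. To use it in a search for new physics, one must know which of its features survive the cascade.

In brane-world models with a low gravity scale \cite{ADD}, these collisions can form mini black holes \cite{GT,DL,FS}. The LHC has found none and excludes masses up to about 10 TeV in benchmark models \cite{CMS}, but heavier holes are within the kinematic reach of cosmic rays. Cafarella, Corian\`o and Tomaras \cite{CCT1,CCT2} simulated the resulting showers and compared them with proton showers. They found different multiplicities and wider lateral distributions, both roughly power laws in the energy, and attributed the width to the fireball structure of the decay. They also suggested studying the correlation of the two observables. A neutrino benchmark was not available to them.

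Here we derive the dependence of both observables on the energy, the mass and the number $n$ of extra dimensions (Theorem~\ref{th:evap} and its corollary). We turn the suggested correlation into sharp inequalities against a neutrino benchmark (Theorem~\ref{th:finite}). Finally we show how little of the width the fireball structure can explain (Theorems~\ref{th:open} and~\ref{th:test}). No simulation is used.

\section{MINI BLACK HOLES IN THE ATMOSPHERE}

Black hole showers have been studied mainly by Monte Carlo methods, at selected values of the parameters \cite{AG,AACO,AC,CR,JP}. These studies include comparisons with neutrino showers. Two estimates made there are the closest precursors of our results. One is that the shower resembles a superposition of showers at the mean energy per quantum \cite{AACO}, as for a nucleus \cite{JP}. The other is that a Lorentz factor $\gamma$ confines typical decay products to angles of order $1/\gamma$ \cite{JP}. The second estimate does not bound a mean radius, because soft particles leave at much larger angles. Indeed, the angles of the first interaction have also been invoked for very wide sphaleron showers \cite{BSS} and for double cores from quantum black holes \cite{CCM}.

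That the number of quanta is proportional to the entropy is known when recoil is neglected \cite{GT,Cav,CCT2}, and recoil has been examined numerically \cite{Harris}. We describe the first interaction by power sums of energy fractions, as was done for the muons of proton showers in \cite{Cazon}.

Let the primary, whose mass we neglect, move along the $z$ axis and hit a nucleon of mass $m$ at rest. The total $E-p_z$ equals $m$, and each final particle contributes a non-negative amount to it. Any set of final particles therefore obeys the target mass sum rule of Birger and Smorodin \cite{BS},
\begin{equation}\label{sumrule}
\sum_i (E_i-p_{iz})\le\mu ,
\end{equation}
with $\mu=m$. For the decay products of a hole of mass $M$, energy $E=\gamma M$, momentum $P$ and rapidity $\eta$ along the axis, we may take $\mu=E-P=Me^{-\eta}\le m$. It follows that
\begin{equation}\label{eta}
e^{-\eta}\le \frac mM ,\qquad e^{-\eta}\le\sqrt{\frac{m}{E+P}} .
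\end{equation}

We count particles of some chosen kind on a plane normal to the axis, at distance $d$ from the vertex. Their mean number is $N$. Their mean distance from the axis, computed from the average lateral distribution, is $R$. About the cascade we make two standard assumptions.
\begin{itemize}
\item[(A)] The particles that leave the first interaction, after hadronization, start independent subshowers, which add.
\item[(B)] A particle with direction $\hat{\mathbf n}_i$, at angle $\theta_i$ to the axis, gives the subshower it would give along the axis, translated by $\boldsymbol\delta_i=d\,\hat{\mathbf n}_{i\perp}$.
\end{itemize}
Assumption (B) is the small-angle approximation of cascade theory \cite{KN}. By (\ref{sumrule}), the particles with $\theta_i>0.1$ carry less than 190 GeV in all, whatever the primary energy.

Setting every $\boldsymbol\delta_i$ to zero, with energies and species unchanged, defines the \emph{collinear shower}. It has the same $N$, and we call its mean radius $R_0$. The shape of the fireball enters $R_0$ only through the laboratory energies, and its opening accounts for $R-R_0$.

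\section{A MODEL FOR THE EVAPORATION}

A non-rotating hole in $4+n$ dimensions has temperature $T\propto M^{-1/(n+1)}$ \cite{GT,DL}. We write
\[
\tau=\frac TM\propto M^{-p},\qquad p=\frac{n+2}{n+1},\qquad S=\frac1{p\tau},
\]
where $S$ is the entropy.

While its mass exceeds some $M_1$, the hole emits one quantum at a time. At each step a species $a$ (from a finite list), a number $\xi>0$ and a speed $v\in[0,1]$ are drawn from a fixed distribution, in which all moments of $\xi$ are finite. In the current rest frame the quantum has energy
\[
\omega=wM,\qquad w=\min(\tau\xi,\tfrac14),
\]
and its momentum along the brane has modulus $v\omega$ and an isotropic direction. Brane particles are taken massless, with $v=1$. Bulk gravitons have $v\le1$, and the brane absorbs the recoil normal to it. This covers the Hawking spectrum with any greybody factors, since that spectrum depends only on $\omega/T$. The cutoff on $w$ keeps each emission kinematically allowed.

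The hole recoils, and its new mass $M'$ is given by
\begin{equation}\label{recoil}
M'^2=M^2\left[(1-w)^2-v^2w^2\right]\ge M^2/2 .
\end{equation}
Below $M_1$ lies the unknown Planck phase. There we allow any decay that depends on the mass alone, has no preferred direction and gives a bounded number of quanta. A remnant may be left.

Let $x_i$ be the fraction of the initial $E+P$ carried as $E_i+p_{iz}$ by quantum $i$. Then $\sum_i|E_i-x_iE|\le E-P\le m$, so we take $x_iE$ as its laboratory energy. The first quantum has the fraction
\[
z=w(1+c)\le\tfrac12,\qquad c=v\cos\theta^*,
\]
where $\theta^*$ is the rest frame angle. Such a fraction is a ratio of scalar products with a fixed null vector. The same formula therefore holds at later steps for the fraction of what remains, whatever recoil the hole has acquired. For a brane species $a$, the sum $Y=\sum_{i\in a}x_i^s$ thus obeys the exact recursion
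\begin{equation}\label{rec}
Y(M)=\one_a z^s+(1-z)^s\,Y(M').
\end{equation}
Here $\one_a$ indicates that the first quantum is of species $a$, and $Y(M')$ depends on the first step only through $M'$.

Each step lowers $\ln M$ by at least $w$. On a bounded range of masses the number of steps then has bounded moments, and so has $Y$ for $s\ge0$.

To solve (\ref{rec}), define
\[
(\LL_\sigma D)(M)=D(M)-\av{(1-z)^\sigma D(M')} .
\]
By (\ref{recoil}), $\tau(M')/\tau(M)=1+pw+O(w^2)$ uniformly. Moreover $c$ has zero mean at fixed $w$, and $0\le\tau\xi-w\le(\tau\xi)^2$. Expanding in $w$ gives, for every real $\nu$,
\begin{equation}\label{expand}
\LL_\sigma\tau^\nu=(\sigma-p\nu)\av{\xi}\tau^{\nu+1}+O(\tau^{\nu+2})
\qquad(\tau\to0).
\end{equation}

\begin{lemma}
Let $\sigma\ge0$ and $\sigma>p\nu$. Let $D$ be bounded on bounded subsets of $[M_1/\sqrt2,\infty)$. If $\LL_\sigma D=O(\tau^{\nu+1})$, then $D=O(\tau^\nu)$.
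\end{lemma}

\begin{proof}
By (\ref{expand}) there are $M_2>M_1$ and $B>0$ such that $|\LL_\sigma D|\le B\,\LL_\sigma\tau^\nu$ for $M>M_2$. Increase $B$ until $|D|\le B\tau^\nu$ on $I=[M_2/\sqrt2,M_2]$. Put $H=\max(|D|-B\tau^\nu,0)$. Since $0\le(1-z)^\sigma\le1$, we have $H(M)\le\av{H(M')}$ for $M>M_2$. Iterate this until the mass enters $I$, which it does with probability one because by (\ref{recoil}) it cannot jump over $I$. As $H$ is bounded along the way and vanishes on $I$, we get $H(M)=0$.
\end{proof}

\section{RESULTS}

We begin with the spectrum that the hole injects into the atmosphere.

\begin{theorem}\label{th:evap}
Let $a$ be a brane species emitted with nonzero probability. Let $0\le s<n+2$ and $0<\alpha<1-s/(n+2)$. Then, whatever the Planck phase,
\begin{equation}\label{moments}
\av{\sum_{i\in a}x_i^s}=C_a(s)\,\tau^{s-1}\left[1+O(S^{-\alpha})\right],
\end{equation}
where
\[
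C_a(s)=\frac{2^s}{1+s}\;\frac{n+1}{n+2-s}\;\frac{\av{\one_a\xi^s}}{\av{\xi}} .
\]
The relative variance of the sum from event to event is $O(S^{-\alpha})$.
\end{theorem}

\begin{proof}
Put $\Phi=\av Y$, $F=C_a(s)\tau^{s-1}$ and
\[
g=s-p(s-1)=\frac{n+2-s}{n+1}.
\]
The hypothesis on $\alpha$ says that $g>p\alpha$, and it implies $\alpha<1$. For a brane particle $c$ is uniform on $[-1,1]$. Also $0\le(\tau\xi)^s-w^s\le4(\tau\xi)^{s+1}$. Hence (\ref{rec}) gives
\[
\LL_s\Phi=\av{\one_a z^s}=\frac{2^s}{1+s}\av{\one_a\xi^s}\tau^s+O(\tau^{s+1})
=g\av{\xi}\tau F+O(\tau^{s+1}).
\]
By (\ref{expand}), $\LL_sF$ has the same expansion. The lemma applies to $\Phi-F$ with $\sigma=s$ and $\nu=s-1+\alpha$, since $\sigma-p\nu=g-p\alpha>0$. This proves (\ref{moments}).

Now let $\Psi=\av{Y^2}$. Squaring (\ref{rec}) and using (\ref{moments}) at mass $M'$,
\[
\LL_{2s}\Psi=\av{\one_az^{2s}}+2\av{\one_az^s(1-z)^s\Phi(M')}
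=2g\av\xi\tau F^2+O(\tau^{2s-1+\alpha}).
\]
By (\ref{expand}), $\LL_{2s}F^2$ has the same expansion. The lemma with $\sigma=2s$ and $\nu=2s-2+\alpha$, for which $\sigma-p\nu=2g-p\alpha>0$, gives $\Psi=F^2[1+O(\tau^\alpha)]$. Subtracting $\Phi^2$ gives the variance.
\end{proof}

The case $s=0$ is the known count of quanta. The other moments determine the shower. Let $\mathcal O_a(E')\ge0$ be the mean contribution of a quantum of species $a$ and energy $E'$ to an additive observable of the collinear shower. It includes hadronization, which we take to be independent for each quantum and to occur at a fixed fragmentation scale. It vanishes for gravitons.

\begin{corollary}
Fix $0<s_1<n+2$. Suppose each $\mathcal O_a$ is nondecreasing and satisfies $\mathcal O_a(t\gamma T)\le t^{s_1}\mathcal O_a(\gamma T)$ for $t\ge1$. Then, as $S\to\infty$, the mean of the observable is
\begin{equation}\label{scaling}
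\mathcal O_{BH}=\frac{S}{\av\xi}\,\av{\mathcal O_a(W\gamma T)}\,[1+o(1)],
\qquad W=2\,u\,\xi\,y^{-1/(n+2)} .
\end{equation}
The average is over $(a,\xi)$ and over independent $u,y$ uniform on $[0,1]$. The error is uniform in $E$ and in the functions $\mathcal O_a$.
\end{corollary}

\begin{proof}
Fix $a$. Let $\Lambda_\tau$ be $\tau$ times the mean counting measure of the numbers $t=x_i/\tau$, $i\in a$. Let $\Lambda$ be the distribution of $W$ restricted to species $a$, divided by $p\av\xi$. Direct integration shows that the moments of $\Lambda$ are $C_a(s)$. By (\ref{moments}), those of $\Lambda_\tau$ converge to them for $0\le s<n+2$.

The moment generating functions of $\ln t$ under $t\,\Lambda_\tau(dt)$ therefore converge in a neighbourhood of zero. This implies weak convergence of these measures \cite{Curtiss}. The total masses of the $\Lambda_\tau$ converge as well, so $\Lambda_\tau\to\Lambda$ weakly. Since $\Lambda$ has no atoms, the largest difference $\epsilon(\tau)$ between the two measures on a half-line tends to zero.

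If $\mathcal O_a(\gamma T)=0$, then $\mathcal O_a$ vanishes identically. Otherwise put $G(t)=\mathcal O_a(t\gamma T)/\mathcal O_a(\gamma T)$. The set $\{G>\ell\}$ is a half-line, and for $\ell>1$ it lies in $\{t>\ell^{1/s_1}\}$. Markov's inequality with a moment of order $s_2\in(s_1,n+2)$ gives, for some constant $C$,
\[
\Big|\int G\,d\Lambda_\tau-\int G\,d\Lambda\Big|
\le\epsilon(\tau)+\int_1^\infty\min\!\big(\epsilon(\tau),\,C\ell^{-s_2/s_1}\big)\,d\ell\longrightarrow0 .
\]
On the other hand $\int G\,d\Lambda\ge\Lambda[1,\infty)>0$. Use $\tau E=\gamma T$ and sum over $a$.
\end{proof}

Apply this to $N$ and to $NR_0$. At fixed $n$, both $N/S$ and $R_0$ become functions of the single variable $\gamma T$. The mean shower is that of about $S/\av\xi$ ordinary showers with energies of order $E/S$.

Suppose now that the shower of a single quantum has multiplicity $\propto E'^{\,s}$ and mean radius $\propto E'^{\,-q}$, with $0\le q\le s<n+2$. The exponent $s$ is the shower age, which is below 1 before the maximum. Then (\ref{moments}) gives $N\propto E^sS^{1-s}$ and $R_0\propto(S/E)^q$. If the mass grows as $M\propto E^b$, the exponents are
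\begin{equation}\label{slopes}
N\propto E^{\,s+(1-s)pb},\qquad R_0\propto E^{-q(1-pb)} .
\end{equation}

In \cite{CCT1,CCT2} the mass follows the center of mass energy, so $b=1/2$. For $n=4$ the ratio of black hole to benchmark multiplicities should then grow as $E^{0.6(1-s)}$. Those authors report a change from about $1/10$ to about $10$ between $10^{15}$ eV and the GZK energy, for an impact 500 m above the detector. This corresponds to $s\simeq0.3$, a very young shower. The difference of slopes should fade as $s\to1$, and it does fade in their simulations at higher altitude. We offer this only as a consistency check. When parton distributions keep the mass near threshold \cite{AACO}, $b$ is small and (\ref{slopes}) leaves little difference in the slopes.

We turn to finite entropy and to the neutrino benchmark. The energy of a neutrino is not observed, so we compare at equal hadronic energy. At leading order a neutral current event deposits a single jet. Let the hole emit on average $J$ massless jets, carrying on average a fraction $h$ of its energy. We give all jets the same power-law response, with exponents $s$ and $q$ as above. Let $r_N$ and $r_R$ be the values of $N$ and $R_0$ for the jets of the hole, divided by those for one jet of energy $hE$. The next result does not use the model of Section~3.

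\begin{theorem}\label{th:finite}
Let the inclusive distribution of the jets be isotropic in the rest frame, and let $0<q\le s<1$. Put
\[
U=\frac{1+s}{2}\,r_N,\qquad V=\frac{1+s-q}{1+s}\,r_R .
\]
Then, for any spectrum,
\begin{equation}\label{region}
h^{1-s}\le U\le\Big(\frac J2\Big)^{1-s},\qquad
U^{q/(1-s)}\le V\le\Big(\frac{J}{2U}\Big)^{q/s}.
\end{equation}
The first inequality is saturated by massless two-body decays, and the other three by jets of equal rest frame energy.
\end{theorem}

\begin{proof}
A jet of rest frame energy $\omega$ has $x=\zeta u$, where $\zeta=2\omega/M\le1$ and $u=(1+\cos\theta^*)/2$ is uniform. With $Z(t)=\av{\sum_i\zeta_i^t}$ we get $\av{\sum_i x_i^t}=Z(t)/(1+t)$. Hence
\[
Z(0)=J,\qquad Z(1)=2h,\qquad U=\frac{Z(s)}{2h^s},\qquad V=h^q\,\frac{Z(s-q)}{Z(s)} .
\]
Since $\zeta\le1$, we have $Z(s)\ge Z(1)$, which is the first inequality. By H\"older's inequality $\ln Z$ is convex. Convexity on the triples $(0,s,1)$, $(s-q,s,1)$ and $(0,s-q,s)$ gives the other three, in this order. In a massless two-body decay $\zeta=1$, and for equal energies $\ln Z$ is linear.
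\end{proof}

The third inequality is the correlation between multiplicity and width. It contains no parameter of the hole: an excess in multiplicity forces an excess in width, even for perfectly collinear emission. The first two limit the excess itself. For muons $s\simeq0.9$ \cite{Matthews}, and $h=0.75$ with $J\le50$ gives $1.02\le r_N\le1.46$. In this component, the jets of a hole exceed a neutrino event of equal hadronic energy by less than 50\%.

It remains to restore the emission angles. From here on the index $i$ runs over the particles after hadronization, and no power law or evaporation model is assumed. Let $N_i$ be the mean yield of particle $i$ at the detector. The mean displacement of a counted particle is
\[
\Delta=\frac1N\av{\sum_iN_i|\boldsymbol\delta_i|},
\]
and the triangle inequality gives $|R-R_0|\le\Delta$.

\begin{theorem}\label{th:open}
{\rm(a)} For any first interaction, if $N_i\le\kappa E_i$, then
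\begin{equation}\label{general}
|R-R_0|\le\Delta\le d\sqrt{2\kappa\mu/N}.
\end{equation}
{\rm(b)} For the decay products of a hole, let $\varphi(c)$ be the emission density in $c=\cos\theta^*$ times the mean yield, at fixed species and rest frame energy. If every such function obeys $\varphi(c)\le K\varphi(c')$ for $c<c'$, then
\begin{equation}\label{thermal}
|R-R_0|\le\Delta\le\pi\sqrt K\,d\,e^{-\eta}.
\end{equation}
The constants in {\rm(a)}, and in {\rm(b)} for $K=1$, cannot be lowered.
\end{theorem}

The laboratory energy increases with $c$. Thus $K=1$ whenever the emission is isotropic and the yields do not decrease with energy. Rotation of the hole, or a yield that falls with energy as that of a long-lived $\tau$ lepton can, enters only through $\sqrt K$.

\begin{proof}
(a) Every particle obeys $E_i\sin^2\theta_i\le2(E_i-p_{iz})$. In the forward hemisphere this follows from $\sin^2\theta\le2(1-\cos\theta)$ and $p_z\le E\cos\theta$, and in the backward one from $p_z\le0$. With (\ref{sumrule}) we obtain, in every event,
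\begin{equation}\label{budget}
\sum_iE_i|\boldsymbol\delta_i|^2\le2\mu d^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $N\Delta^2\le\av{\sum_iN_i|\boldsymbol\delta_i|^2}\le2\kappa\mu d^2$.

For optimality, take massless particles on a cone of angle $\theta$ that saturate (\ref{sumrule}), with $N_i=\kappa E_i$ and subshowers of zero width. Then $R_0=0$ and $NR^2=(1+\cos\theta)\kappa\mu d^2$. Let $\theta\to0$.

(b) A particle with rest frame speed $v^*$ has
\[
\cot\theta=\frac{\cosh\eta\,\cos\theta^*+(\sinh\eta)/v^*}{\sin\theta^*}.
\]
At fixed $\theta^*$ the angle $\theta$ is largest for $v^*=1$, where $\tan(\theta/2)=e^{-\eta}\tan(\theta^*/2)$. Since $\sin\theta\le2\tan(\theta/2)$, particles of any mass obey
\[
|\boldsymbol\delta|\le2d\,e^{-\eta}\tan(\theta^*/2).
\]
The region $\tan(\theta^*/2)>t$ is a backward cap, whose solid angle is $1/t^2$ times that of its complement. The average of $\varphi$ over the cap is at most $K$ times its average over the complement. The fraction $L(t)$ of $\int\varphi\,dc$ lying in the cap therefore obeys $L/(1-L)\le K/t^2$, that is, $L(t)\le K/(K+t^2)$. This bound survives the sum over species and energies. Hence
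\[
\Delta\le2d\,e^{-\eta}\int_0^\infty\frac{K\,dt}{K+t^2}=\pi\sqrt K\,d\,e^{-\eta}.
\]
For optimality, take isotropic massless particles with constant yields and subshowers of zero width. As $\eta\to\infty$, $e^\eta\sin\theta$ increases to $2\tan(\theta^*/2)$, whose isotropic average is $\pi$.
\end{proof}

Table~\ref{tab} combines (\ref{thermal}) with (\ref{eta}) for the two geometries of \cite{CCT1}. For a hole of at least 10 TeV, the bound with $K=1$ is also below $3\times10^{-4}d$ at every energy. Any widening beyond these values is still present when all the decay products are sent exactly along the axis. It must then come from their energies and species, as in (\ref{slopes}) and (\ref{region}), and not from the opening of the fireball.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Energy of the hole & $10^{15}$ eV & $10^{17}$ eV & $10^{19}$ eV\\
\hline
$d=500$ m & 1.1 m & 11 cm & 1.1 cm\\
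$d=10$ km & 22 m & 2.2 m & 22 cm\\
\hline
\end{tabular}
\caption{Upper bounds on $|R-R_0|$ for $K=1$. They hold for every allowed mass, number of extra dimensions, spectrum and hadronization model.}
\label{tab}
\end{table}

Equation (\ref{budget}) also bears on the signatures proposed in \cite{BSS,CCM}. The subshowers displaced by more than $r$ carry a total energy of at most $2md^2/r^2$. For $r=d/10$ this leaves less than 190 GeV for a halo or a second core, at any primary energy.

A finer statistic than the mean radius might still reveal the opening. We bound this possibility in the usual Poisson description of a ground array. Given the first interaction and the development of the subshowers, let the counted particles form a Poisson process of density $\sum_i\rho_i(\mathbf r-\boldsymbol\delta_i)$. Assume that
\[
|\nabla\ln\rho_i(\mathbf r)|\le\beta/|\mathbf r| ,
\]
and that the mean of $\int\rho_i$, given the first interaction, is at most $\kappa E_i$. The Nishimura--Kamata--Greisen profile of age $s\le2$ has $\beta=6.5-2s$. The array is placed independently of the shower and covers each point with probability at most $f$. It records the position of every particle that hits it farther than $r_0$ from the axis.

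\begin{theorem}\label{th:test}
Consider any test that uses $k$ independent events to decide between the true showers and their collinear versions. Its two error probabilities sum to at least
\begin{equation}\label{test}
1-\Big(\sqrt2+\frac\beta2\Big)\frac d{r_0}\sqrt{2kf\kappa\mu}\, .
\end{equation}
\end{theorem}

\begin{proof}
Put $\Gamma=\sqrt2+\beta/2$ and $\lambda=\sqrt2/\Gamma$. For one subshower let
\[
Q_i=\int_{|\mathbf r|>r_0}\Big(\sqrt{\rho_i(\mathbf r-\boldsymbol\delta_i)}-\sqrt{\rho_i(\mathbf r)}\Big)^2d^2r .
\]
If $|\boldsymbol\delta_i|>\lambda r_0$, we use $Q_i\le2\int\rho_i$. Otherwise the segment from $\mathbf r$ to $\mathbf r-\boldsymbol\delta_i$ stays outside the radius $(1-\lambda)r_0$. There
\[
|\nabla\sqrt{\rho_i}|^2\le\frac{\beta^2\rho_i}{4(1-\lambda)^2r_0^2}=\frac{\Gamma^2\rho_i}{r_0^2},
\]
and we integrate along the segment and use the Cauchy--Schwarz inequality. In both cases $Q_i\le\Gamma^2|\boldsymbol\delta_i|^2r_0^{-2}\int\rho_i$. By (\ref{budget}),
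\[
\av{\sum_iQ_i}\le2\Gamma^2\kappa\mu\,d^2/r_0^2 .
\]

Two Poisson processes with densities $\rho$ and $\rho'$ have Hellinger affinity $e^{-Q/2}$, where $Q=\int(\sqrt\rho-\sqrt{\rho'})^2$ \cite{Reiss}. Their total variation distance is then at most $(1-e^{-Q})^{1/2}\le\sqrt Q$. Apply this to the recorded particles, conditionally on the densities, the displacements and the array positions. The quantity $Q$ is additive over events. Within an event,
\[
\Big(\sqrt{\textstyle\sum_i\rho_i}-\sqrt{\textstyle\sum_i\rho_i'}\Big)^2\le\sum_i\big(\sqrt{\rho_i}-\sqrt{\rho_i'}\big)^2
\]
by the triangle inequality in $\ell^2$. Averaging gives $\av Q\le kf\av{\sum_iQ_i}$. The unconditional total variation distance is at most $\langle\sqrt Q\rangle\le\av Q^{1/2}$. The error probabilities of any test sum to at least one minus this distance.
\end{proof}

Since $\mu\le m$, the bound does not weaken as the shower becomes larger. As an illustration take $M=20$ TeV and $E=10^{19}$ eV, so that $\mu=0.02$ GeV. Take $d=10$ km, $r_0=300$ m, $\beta=5$, $\kappa=2$ GeV$^{-1}$ for charged particles, and $f=5\times10^{-6}$, about the filling factor of the Auger array. The second term in (\ref{test}) is then $0.083\sqrt k$. With both error rates at 5\%, more than a hundred already identified black hole events would be needed merely to establish that the decay has an opening angle.

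In summary, the multiplicity and the width of a black hole shower both measure how finely the energy is divided, and the two are tied together by (\ref{region}). The emission angles add only the small correction bounded in Theorem~\ref{th:open}.

\section{PERSPECTIVES}

These results suggest that searches should concentrate on the division of energy and on the species emitted. They also show that $n$ is hard to extract from the slopes (\ref{slopes}), where it appears only in the product $b(n+2)/(n+1)$. Equations (\ref{sumrule}) and (\ref{budget}) hold event by event, and so provide a direct check on any interface between a black hole generator and a shower code.

Several points remain open. Theorem~\ref{th:evap} is asymptotic, we have not computed the constant in its error term, and it does not cover the spin-down phase. Theorem~\ref{th:finite} holds at any entropy, but it assumes power-law responses and ignores both the difference between quark and gluon jets and the running of the fragmentation functions. Theorems~\ref{th:open} and~\ref{th:test} are free of these restrictions, but they rest on the small-angle approximation, and the latter does not cover arrival times or detectors that resolve the core. Finally, we have not reanalysed the simulated events of \cite{CCT1,CCT2}. Repeating those runs with collinear injection would test Table~\ref{tab} directly.

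\end{document}
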